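\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newcommand{\E}{\mathbb{E}}
\title{Connected Induced Subgraphs of Bounded Degree in the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An induced subgraph of the hypercube $Q_d$ with maximum degree at most $k$ contains at most half of the vertices once $d>k^2$, and disconnected subgraphs attain this bound. How many vertices are lost if the subgraph has to be connected? For $k=2$ this is the snake-in-the-box problem. We prove that for every fixed $k\ge 2$ a positive fraction of the cube is lost as $d$ tends to infinity, and that this fraction is $2^{-2^{\Theta(k)}}$. We use a splitting of a configuration into its two parity classes, which resembles one that Jeger and Zehmakan~\cite{JZ} used for dynamic monopolies. It leads to a version of Simon's theorem~\cite{Simon} for Boolean functions of low sensitivity that are undefined on a small set.
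\end{abstract}
\noindent\textbf{\textit{Key Words:}} Hypercube, induced subgraph, bounded degree, snake-in-the-box, sensitivity

\section{Introduction}
Many packing problems ask for a large set of sites in which no site is crowded by its neighbors. Often the chosen sites must also form a single network, so that a signal can travel from any one of them to any other. These two demands pull in opposite directions, and one would like to know the price of the second.

An example is the \emph{snake-in-the-box} problem, which Kautz~\cite{Kautz} raised in the design of error-detecting codes. It asks for a longest induced path or cycle in the hypercube $Q_d$. Another example comes from complexity theory, where induced subgraphs of small degree encode Boolean functions of low \emph{sensitivity}~\cite{GL}. There, a large connected subgraph corresponds to a long sequence of single-bit changes, each of which changes the output.

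Both examples lead to the same quantity. Let $f(d,k)$ be the largest number of vertices in a connected induced subgraph of $Q_d$ with maximum degree at most $k$. We fix $k\geq 2$ and let $d$ tend to infinity.

Without connectivity the answer is known. Following work of Chung, F\"uredi, Graham, and Seymour~\cite{CFGS}, Huang~\cite{Huang} proved that any $2^{d-1}+1$ vertices induce a subgraph of maximum degree at least $\sqrt d$, while a parity class has $2^{d-1}$ vertices and no edges. With connectivity, attention has gone to $k=2$. Abbott and Katchalski~\cite{AK} constructed induced cycles of density $77/256$ (see also Wojciechowski~\cite{Woj}), and Taylor~\cite{Taylor} recently improved the constant. In the other direction, Snevily~\cite{Snevily} and Z\'emor~\cite{Zemor} bounded the density of an induced cycle by $\frac12-\Omega(d^{-1})$ and $\frac12-\Omega(d^{-1/2})$, respectively; see~\cite{BHS,Orland} for recent work. For $k\ge3$ we are aware of no upper bound below $2^{d-1}$. To our knowledge, the literature does not decide for any $k\ge 2$ whether $f(d,k)/2^d$ tends to $1/2$.

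\textbf{Our contribution:} We answer this question for all $k$, and we determine the order of the loss on a doubly logarithmic scale (see Table~\ref{tab}). For every fixed $k$ the density stays bounded away from $1/2$. However, the gap shrinks doubly exponentially: for all sufficiently large $d$,
\[
2k-O(\log k)\ \le\ \log_2\log_2\frac{1}{1/2-f(d,k)/2^d}\ \le\ 4k+O(\log k).
\]
The upper bound on the density applies in particular to induced trees of bounded degree, and to snakes. We make no attempt to optimize it for small $k$.

\begin{table}[!ht]
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|l|l|l|}
\hline
\textbf{subgraph} & \textbf{lower bound} & \textbf{upper bound}\\
\hline\hline
arbitrary & $1/2$ & $1/2$~\cite{Huang}\\ \hline
connected, $2\le k\le 7$ & $77/256$~\cite{AK}, improved in~\cite{Taylor} & {\boldmath$1/2-c$}, with $c>0$\\ \hline
connected, $k\ge 8$ & {\boldmath$1/2-2^{-2^{2k-O(\log k)}}$} & {\boldmath$1/2-2^{-2^{4k+O(\log k)}}$}\\ \hline
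\end{tabular}
\caption{The largest density of an induced subgraph of $Q_d$ with maximum degree at most $k$, for fixed $k$ and large $d$. Bold entries are proved in this paper.}\label{tab}
\end{table}

Let us now describe how the bold entries arise. Jeger and Zehmakan~\cite{JZ} observed that reversible bootstrap percolation on a bipartite graph decouples. The even and the odd half of an initial configuration evolve independently, so each half can be studied by itself, at the cost of a thin set of border vertices when the splitting is imperfect. An induced subgraph can also be split by parity. After discarding a thin set, we project its even half and its odd half into $Q_{d-1}$. The two images are disjoint, and the edges of the subgraph become exactly the edges between them. Thus we obtain a Boolean function of sensitivity at most $k$, which is undefined at some vertices, the \emph{holes}. The number of holes measures how far the density is from $1/2$. Related uses of parity appear in~\cite{GL} and in~\cite{Orland}, where a least used coordinate is also chosen.

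If there are no holes, then by a theorem of Simon~\cite{Simon} the function depends on fewer than $k4^k$ variables, and all components are small. Hence the subcube spanned by a large component must contain a hole. The difficulty is that a hole has unboundedly many neighbors, so a few holes might serve very many components. We show that they cannot. A random restriction produces components that reappear unchanged after a step in any direction which they do not use, unless that step meets a hole. We then move through the subcubes they span, one direction at a time. A rank argument and the Lehman--Ron theorem~\cite{LR} bound what is lost at each move.

The construction runs the splitting backwards. We partition a small cube into two connected halves and place them over the two parity classes of a large cube. The copies are then linked at a few sites. As in~\cite{JZ}, the sets we need are defined by linear forms modulo an integer and by layers of constant coordinate sum. The linking of copies follows the tradition of snake constructions~\cite{AK,Woj,Taylor}. Addressing about $4^k/k$ coordinates with about $2k$ bits goes back to Wegener's address function~\cite{Wegener}.

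In summary, connectivity always costs a positive fraction of the cube, and this fraction is $2^{-2^{\Theta(k)}}$. We do not determine the constant in the top exponent, which lies between $2$ and $4$, nor whether $f(d,k)/2^d$ converges. Snevily's conjecture~\cite{Snevily} that an induced cycle has at most $3\cdot2^{d-3}+2$ vertices for $d\ge5$ also remains open.

\subsection{Preliminaries and Basic Definitions}
The hypercube $Q_n$ has vertex set $\{0,1\}^n$, and $|x|$ is the number of ones in $x$. The elements of $[n]$ are called \emph{directions}. We write $x+i$ for the neighbor of $x$ in direction $i$. For $T\subseteq[n]$, let $Q(x,T)$ be the subcube of all vertices that agree with $x$ outside $T$. For $i\neq j$, the vertices $x$ and $x+i+j$ are \emph{opposite corners} of a square, and $x+i$ and $x+j$ are their \emph{midpoints}. A subgraph \emph{uses} a direction if it has an edge in that direction. A connected subgraph that uses at most $m$ directions has at most $2^m$ vertices.

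\begin{definition}[partial configuration]
A \emph{partial configuration} on $Q_n$ is a map $\omega:D\to\{0,1\}$ with $D\subseteq Q_n$. The vertices of $H:=Q_n\setminus D$ are its \emph{holes}. An edge is \emph{mixed} if its ends lie in $D$ and have different values. The graph on $D$ formed by the mixed edges is denoted by $\Gamma$, and its maximum degree is the \emph{sensitivity} of $\omega$.
\end{definition}

A direction is \emph{sensitive} at $x$ if the edge at $x$ in this direction is mixed. For $I\subseteq[n]$, let $\Gamma_I$ be the spanning subgraph of $\Gamma$ consisting of the edges with directions in $I$. We need two known results. The short proof of the first is recalled in the appendix.

\begin{lemma}[Simon~\cite{Simon}]\label{simon}
If a configuration on $Q_m$ has no holes and sensitivity at most $k$, and $\Gamma$ uses all $m$ directions, then $m\le k4^{k-1}$.
\end{lemma}

\begin{theorem}[Lehman and Ron~\cite{LR}]\label{LR}
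Let $\mathcal A$ be a family of $r$-subsets and $\mathcal B$ a family of $s$-subsets of a finite set, with $r<s$. Suppose that there is a bijection $\varphi:\mathcal A\to\mathcal B$ with $A\subset\varphi(A)$ for all $A\in\mathcal A$. Then there are $|\mathcal A|$ pairwise disjoint saturated chains, each running from a member of $\mathcal A$ to a member of $\mathcal B$.
\end{theorem}

We only use $s=r+2$. In this case, at least $|\mathcal A|$ sets of size $r+1$ lie between a member of $\mathcal A$ and a member of $\mathcal B$. We also record a simple fact.

\begin{lemma}\label{delete}
Deleting vertices at pairwise distance at least $3$ leaves a hypercube connected.
\end{lemma}
Indeed, if a path passes through $z+i,z,z+j$ and $z$ is deleted, we may replace $z$ by $z+i+j$.

\section{Results}
The construction is given in Section~\ref{sec:construction}. Section~\ref{sec:holes} contains the main work, a theorem on partial configurations with few holes, and in Section~\ref{sec:upper} we derive the upper bound on $f(d,k)$ from it. We begin with the splitting into parity classes that links the two settings.

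\begin{theorem}\label{split}
Let $d\ge2$ and let $S\subseteq Q_d$ induce a subgraph of maximum degree at most $k$. There are a set $E\subseteq S$ with $|E|\le k|S|/d$ and a partial configuration on $Q_{d-1}$ whose graph $\Gamma$ is isomorphic to the subgraph induced by $S\setminus E$. It has exactly $2^{d-1}-|S|+|E|$ holes.
\end{theorem}
\begin{proof}
The set $S$ induces at most $k|S|/2$ edges, so some direction, say $d$, carries at most $k|S|/(2d)$ of them. Let $E$ be the set of their ends. Write $\bar x$ for $x$ without its last coordinate. The map $x\mapsto\bar x$ is injective on $S\setminus E$. Give the value $0$ to the image of the even half of $S\setminus E$, and the value $1$ to the image of the odd half. If $\bar x$ and $\bar y$ are adjacent, then $x$ and $y$ have different parity exactly when $x_d=y_d$, that is, exactly when $x$ and $y$ are adjacent. So the mixed edges correspond to the edges induced by $S\setminus E$.
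\end{proof}

\subsection{Dense connected subgraphs for large $k$}\label{sec:construction}
\begin{theorem}\label{construction}
Let $k\ge8$, $r:=k-3$ and $t:=\lfloor 4^r/(20r)\rfloor$. For all $d\ge 2r+t+2$ we have
\[
f(d,k)\ge\Big(\frac12-10\cdot2^{-t}\Big)2^d .
\]
\end{theorem}

To prove Theorem~\ref{construction}, we need a way to connect a cube of arbitrary dimension with a bounded number of sparse induced subgraphs. The following lemma is proved in the appendix.

\begin{lemma}\label{gray}
For every $n\ge1$ there are sets $W_1,\dots,W_5\subseteq Q_n$, each inducing a subgraph of maximum degree at most $2$, such that the edges of these five subgraphs form a connected spanning subgraph of $Q_n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{construction}]
Put $s:=2r+1$ and $n:=d-s-t\ge1$. Write the vertices of $Q_d$ as $(a,y,w)\in Q_s\times Q_t\times Q_n$. Unmarked congruences are modulo $2$.

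\emph{Two connected halves.} For $a=(a',a'',b)\in Q_r\times Q_r\times Q_1$, define the color $\chi(a)\in\{0,1\}$ by $\chi(a)\equiv|a''|$ if $b=0$ and $\chi(a)\equiv|a'|$ if $b=1$. Every vertex of $Q_s$ has $r$ or $r+1$ neighbors of each color.

Classify the $2^{2r-1}$ vectors $(a_1,\dots,a_{2r},0)$ of odd weight by their weight modulo $4$ and by $\sum_i ia_i$ modulo $2r$, in the manner of Graham and Sloane~\cite{GS}. Two such vectors at distance $2$ either differ in weight by $2$ or differ by moving a single one, so they lie in different classes. There are $4r$ classes, and the largest has at least $4^r/(8r)\ge2t+1$ elements. Hence we can choose $2t+1$ such vectors at pairwise distance at least $4$. We call them \emph{sites} and denote them by $\alpha_{j,0},\alpha_{j,1}$ for $j\in[t]$, and $\alpha_*$.

The non-sites of color $\gamma$ induce a connected graph. To see this, note that the color class consists of the $r$-cubes with $b=0$ and fixed $a''$, where $|a''|\equiv\gamma$, and the $r$-cubes with $b=1$ and fixed $a'$, where $|a'|\equiv\gamma$. Each of these cubes stays connected without the sites, by Lemma~\ref{delete}. Each cube of the first kind is joined to each cube of the second kind by the edge between $(a',a'',0)$ and $(a',a'',1)$. Neither end is a site, since $(a',a'')$ has even weight.

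\emph{A set of density one half.} Let $S_0$ consist of the vertices
\begin{itemize}
\item $(a,y,w)$, where $a$ is not a site and $|y|+|w|\equiv\chi(a)$;
\item $(\alpha_{j,\varepsilon},y,w)$, where $|y|+|w|+y_j\equiv\varepsilon$;
\item $(\alpha_*,y,w)$, where $|y|+|w|+y_1\equiv0$.
\end{itemize}
Then $|S_0|=2^{d-1}$. A vertex of the first kind has at most $r+1$ neighbors of the first kind and at most one other neighbor in $S_0$. A vertex of the second or third kind has $r$ or $r+1$ neighbors of the first kind, and exactly one further neighbor in $S_0$, obtained by changing $y_j$ or $y_1$, respectively. So $S_0$ induces maximum degree at most $r+2$.

Let $B(y,w)$ be the set of vertices of the first kind with given $y$ and $w$. It is connected, and every other vertex of $S_0$ with these $y$ and $w$ has a neighbor in it. For each $j\in[t]$ there is an $\varepsilon$ such that $(\alpha_{j,\varepsilon},y,w)$ and $(\alpha_{j,\varepsilon},y+j,w)$ both lie in $S_0$. These two vertices link $B(y,w)$ to $B(y+j,w)$.

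\emph{Joining different values of $w$.} Since $t\ge10$, there are $y^1,\dots,y^5\in Q_t$ at pairwise distance at least $3$. We obtain $S$ from $S_0$ by doing the following for $c=1,\dots,5$. First delete all vertices $(a,y^c,w)$, and all vertices $(\alpha_*,y^c+h,w)$ with $3\le h\le t$. Then add $(\alpha_*,y^c,w)$ for every $w\in W_c$, with $W_c\subseteq Q_n$ from Lemma~\ref{gray}.

An added vertex $(\alpha_*,y^c,w)$ has at most two added neighbors. Its only other neighbor in $S$ is one of $(\alpha_*,y^c+1,w)$ and $(\alpha_*,y^c+2,w)$. Exactly one of these two lies in $S_0$, and it has not been deleted. Each old vertex gains at most one neighbor. Thus $S$ induces maximum degree at most $r+3=k$.

Fix $w$. The sets $B(y,w)$ with $y\notin\{y^1,\dots,y^5\}$ are intact, and so are the links between them. By Lemma~\ref{delete}, the part of $S$ with last component $w$ is connected. The parts belonging to $w$ and $w'$ are adjacent whenever $ww'$ is an edge inside some $W_c$. Hence $S$ is connected by Lemma~\ref{gray}. Finally, we deleted at most $5(2^s+t)2^n\le10\cdot2^{d-t}$ vertices.
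\end{proof}

\subsection{Partial configurations with few holes}\label{sec:holes}
In this section we prove that Simon's bound on the components survives the presence of holes, up to a number of exceptional vertices that is linear in the number of holes.

\begin{theorem}\label{robust}
Let $k\ge2$, $m:=k4^k$ and $C_k:=m^{8m^2}$. In a partial configuration on $Q_n$ with sensitivity at most $k$ and set of holes $H$, at most $C_k|H|$ vertices lie in components of $\Gamma$ that use at least $m$ directions.
\end{theorem}

We first prove a lemma which limits how often holes can be shared. Rank arguments with weighted adjacency matrices of the cube appear in~\cite{Diwan,Huang}. The greedy matching below is the element matching of discrete Morse theory, see~\cite{Jonsson}.

\begin{lemma}\label{square}
Let $H\subseteq Q_n$ and $I\subseteq[n]$. For $s=1,\dots,\nu$, let $u_sx_sv_s$ be a path of length two in $Q_n\setminus H$ with directions in $I$, such that the other midpoint of $u_s$ and $v_s$ lies in $H$. Suppose that
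\begin{enumerate}
\item[(i)] the edges $x_sv_s$ are pairwise disjoint, and $u_s\ne v_t$ for all $s,t$;
\item[(ii)] if $u_s$ and $v_t$ are opposite corners of a square with directions in $I$, and exactly one of their midpoints lies outside $H$, then this midpoint is $x_s$.
\end{enumerate}
Then $\nu\le2|H|$.
\end{lemma}
\begin{proof}
We work over the field $\mathbb F_2(\xi_1,\dots,\xi_n)$ of rational functions. Put $M(x,x+i):=\xi_i$ for $i\in I$, and let all other entries of $M$ be zero. The $\nu\times\nu$ matrix
\[
B(t,s):=\sum_{z\in H}M(v_t,z)M(z,u_s)
\]
has rank at most $|H|$. Two midpoints in $H$ contribute equal terms, which cancel. So by (i) and (ii), $B(t,s)\neq0$ only if $x_s$ and $v_t$ are adjacent, and then $B(t,s)=M(v_t,x_s)M(x_s,u_s)$. The diagonal entries are nonzero. Divide column $s$ by $M(x_s,u_s)$. The result is the biadjacency matrix of a subgraph $G$ of $Q_n$ between the sets $\{x_s\}$ and $\{v_t\}$, in which an edge of direction $i$ has weight $\xi_i$. The graph $G$ has a matching of size $\nu$.

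Build a matching $\mathcal M$ in $G$ as follows. For $i=1,\dots,n$ in turn, add all edges of direction $i$ whose ends are both still uncovered. This matching is maximal, so $|\mathcal M|\ge\nu/2$. Consider the square submatrix on the vertices covered by $\mathcal M$. Its determinant is the sum, over the perfect matchings of these vertices in $G$, of the products of the edge weights.

Let $\mathcal M'\neq\mathcal M$ be such a matching, and let $i$ be the least direction occurring in $\mathcal M\triangle\mathcal M'$. If an edge of $\mathcal M'\setminus\mathcal M$ had direction $i$, then $\mathcal M$ would cover both its ends by edges of larger direction, and we would have added it at step $i$. Hence $\mathcal M$ has more edges of direction $i$ than $\mathcal M'$. The monomial of $\mathcal M$ therefore occurs only once, and the determinant is nonzero. This gives $\nu/2\le\operatorname{rank}B\le|H|$.
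\end{proof}

As a first application, we show that away from a small set, mixed edges can be translated without meeting a hole.

\begin{lemma}\label{translate}
Let $\omega:D\to\{0,1\}$ be a partial configuration of sensitivity at most $k$. There is a set $Z\subseteq D$ with $|Z|\le96k^2|H|$ and the following property. If $x,x+i\in D\setminus Z$ have the same value and $a$ is sensitive at $x$, then $x+a+i\in D$.
\end{lemma}
\begin{proof}
Call an edge \emph{bad} if its ends lie in $D$, have the same value, and can be named $x$ and $v=x+i$ so that some $\Gamma$-neighbor $u=x+a$ of $x$ has $u+i\in H$. Take a maximal matching of bad edges, say of size $\nu$, and let $Z$ be the set of its $2\nu$ ends. Then $Z$ meets every bad edge, and it remains to bound $\nu$.

Fix $u,x,v$ for each edge of the matching. For at least $\nu/2$ of these paths, $\omega(u)$ takes the same value, and we discard the others. Put each direction into $I$ independently with probability $1/(2k)$. Select a path if $a,i\in I$, no other sensitive direction at $u$ is in $I$, and no sensitive direction at $v$ is in $I$. These conditions are compatible. Indeed, $i$ is not sensitive at $v$, and since $u+i=v+a$ is a hole, $i$ is not sensitive at $u$ and $a$ is not sensitive at $v$. So a path is selected with probability at least
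\[
(2k)^{-2}\big(1-1/(2k)\big)^{2k-1}\ge1/(12k^2).
\]

The selected paths satisfy the hypotheses of Lemma~\ref{square}. We have $\omega(u_s)\neq\omega(v_t)$ for all $s,t$. If $w\in D$ is joined to $u_s$ and to $v_t$ by directions in $I$, then $\omega(w)=\omega(v_t)$, so the edge $u_sw$ is mixed and $w=x_s$. Taking expectations gives $\nu/(24k^2)\le2|H|$.
\end{proof}

The next two lemmas do not involve a configuration. Let $m\ge2$, and let $J_1,\dots,J_m$ be disjoint sets of directions with union $I$. A \emph{frame} is a set of $m$ directions, one from each $J_\ell$.

\begin{definition}[consistent framing]
A \emph{framing} is a map $\tau$ that assigns a frame to each vertex of a set $R\subseteq Q_n$. We write $\tau_\ell(x)$ for the element of $\tau(x)\cap J_\ell$. The framing is \emph{consistent} with respect to $H\subseteq Q_n$ if $R\cap H=\emptyset$ and, for all $x\in R$ and $i\in I\setminus\tau(x)$, either $x+i\in H$, or $x+i\in R$ and $\tau(x+i)=\tau(x)$.
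\end{definition}

We show that a consistent framing can be moved one step along its own directions. Put $K:=2000m^2$.

\begin{lemma}\label{step}
Let $\tau$ be a framing on $R$ that is consistent with respect to $H$. Fix $\ell\in[m]$ and put $\sigma(x):=x+\tau_\ell(x)$. There are sets $H'\supseteq H$ and $R'\subseteq R$ with $|H'|\le K|H|$ and $|R\setminus R'|\le K|H|$, such that $\sigma$ is injective on $R'$ and the framing $\sigma(x)\mapsto\tau(x)$ on $\sigma(R')$ is consistent with respect to $H'$.
\end{lemma}
\begin{proof}
\emph{Step 1: covering the failures.} A \emph{failure} is an edge $\{\sigma(x),\sigma(x)+i\}$ with both ends outside $H$, where $x\in R$, $i\in I\setminus\tau(x)$ and $x+i\in H$. Take a maximal matching of failures, say of size $\nu$. Fix $x$ and $i$ for each of its edges, and put $v:=\sigma(x)+i$.

Give each $y\in R$ a label, consisting of $\tau(y)$ and the coordinate of $y$ in direction $\tau_\ell(y)$. A step from $y$ in a direction of $I\setminus\tau(y)$ that avoids $H$ preserves the label. On the other hand, $v$ is outside $R$ or has a different label from $x$, since $v$ and $x$ differ in direction $\tau_\ell(x)$.

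Make each label red independently with probability $1/2$, and call a vertex red if it is in $R$ and has a red label. Put each direction of $I$ into $I'$ independently with probability $1/m$. Select the path $x,\sigma(x),v$ if $x$ is red, $v$ is not red, $i\in I'$, and $I'\cap\tau(x)=\{\tau_\ell(x)\}$. This happens with probability at least $\frac14m^{-2}(1-1/m)^{m-1}\ge1/(12m^2)$.

We check the hypotheses of Lemma~\ref{square} for the selected paths, with $I'$ in place of $I$. Condition (i) is clear. For (ii), let $x$ be the first vertex of one selected path and $v'$ the last vertex of a selected path. Suppose that $v'=x+i'+i''$ with distinct $i',i''\in I'$, and that the midpoint $x+i'$ is neither in $H$ nor equal to $\sigma(x)$. Then $i'\notin\tau(x)$, so $x+i'$ has the same red label as $x$. Since $v'$ is neither red nor in $H$, we must have $i''\in\tau(x)$, that is, $i''=\tau_\ell(x)$. The other midpoint is then $\sigma(x)$, so both midpoints lie outside $H$. This proves (ii), and hence $\nu\le24m^2|H|$.

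Let $F$ be the union of $H$ and the ends of the matching. Then $|F|\le49m^2|H|$, and every failure has an end in $F$.

\emph{Step 2: collisions occur only in $F$.} Let $x,x'\in R\setminus F$ be distinct, with $\sigma(x)=\sigma(x')=z$. We claim that $z\in F$. The directions $a:=\tau_\ell(x)$ and $a':=\tau_\ell(x')$ are distinct elements of $J_\ell$, so $a'\notin\tau(x)$ and $a\notin\tau(x')$. The vertex $x+a'=x'+a$ lies in $H$, for otherwise it would carry both of the distinct frames $\tau(x)$ and $\tau(x')$. If $z\notin H$, then the edge between $z=\sigma(x)$ and $x'=\sigma(x)+a'$ is a failure. As $x'\notin F$, we get $z\in F$.

\emph{Step 3: few vertices are mapped into $F$.} Let $R_0:=\{x\in R\setminus F:\sigma(x)\in F\}$. Split $R_0$ into disjoint ordered pairs $(x,x')$ with $\sigma(x)=\sigma(x')$, leaving at most $|F|$ vertices unpaired. Let $\pi$ be the number of pairs. Color the directions of $J_\ell$ black or white, independently and uniformly, and choose a uniformly random vertex $o$. Keep the pair $(x,x')$ if $\tau_\ell(x)$ is black, $\tau_\ell(x')$ is white, and $o$ agrees with $x$ in both of these coordinates. We may fix an outcome in which at least $\pi/16$ pairs are kept.

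Let $x$ be the first vertex of a kept pair and $x''$ the second vertex of a kept pair, so that $\tau_\ell(x)\neq\tau_\ell(x'')$. We claim that every vertex $w=x+i=x''+j$ with $i,j\in J_\ell$ lies in $F$. Suppose not. If $i\neq\tau_\ell(x)$, then $\tau(w)=\tau(x)$. Since $x''=w+j$ has a different frame, $j=\tau_\ell(x)$. But then $j\ne\tau_\ell(x'')$, so $\tau(w)=\tau(x'')$, a contradiction. Hence $i=\tau_\ell(x)$, and symmetrically $j=\tau_\ell(x'')$. Now $w=\sigma(x)=\sigma(x'')$, contrary to Step 2.

Each kept pair $(x,x')$ lies in a subcube with direction set $J_\ell$. Identify a vertex of this subcube with the set of directions of $J_\ell$ in which it differs from $o$. Then $x\subset x'$, and their sizes differ by $2$. Apply Theorem~\ref{LR} separately to each subcube and each size of $x$. We obtain at least as many distinct midpoints as there are kept pairs, and by the claim they all lie in $F$. Thus $\pi\le16|F|$ and $|R_0|\le33|F|$.

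\emph{Step 4: the new framing.} Put
\[
H':=F\cup\sigma(R\cap F),\qquad R':=\{x\in R\setminus F:\sigma(x)\notin H'\}.
\]
Then $|H'|\le2|F|\le K|H|$. By Step 2, $\sigma$ is injective on $R\setminus(F\cup R_0)$, which contains $R'$. Consequently
\[
|R\setminus R'|\le|F|+|R_0|+|H'\setminus F|\le35|F|\le K|H|.
\]
Finally, let $x\in R'$ and $i\in I\setminus\tau(x)$, with $\sigma(x)+i\notin H'$. If $x+i\in H$, then $\{\sigma(x),\sigma(x)+i\}$ is a failure with no end in $F$, which is impossible. So $x+i\in R$ has the frame $\tau(x)$, and $\sigma(x+i)=\sigma(x)+i\notin H'$. By the definition of $H'$ this forces $x+i\notin F$. Hence $x+i\in R'$, as consistency requires.
\end{proof}

\begin{lemma}\label{span}
If $\tau$ is a framing on $R$ that is consistent with respect to $H$, then $Q(x,\tau(x))$ meets $H$ for at most $2^{m+1}K^m|H|$ vertices $x\in R$.
\end{lemma}
\begin{proof}
Fix $L\subseteq[m]$. Apply Lemma~\ref{step} once for each $\ell\in L$, each time to the framing and the set $H'$ produced by the previous application. In total we lose at most $(K+K^2+\dots+K^m)|H|\le2K^m|H|$ vertices of $R$. For each remaining $x$, the vertex obtained by changing the coordinates $\tau_\ell(x)$, $\ell\in L$, lies outside $H$. Now sum over the $2^m$ choices of $L$.
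\end{proof}

\begin{proof}[Proof of Theorem~\ref{robust}]
Note that $m\ge32$. Let $N$ be the number of vertices to be bounded. Put each direction into $I$ independently with probability $p:=m^{-7m}$. Then put each direction of $I$ into one of $J_1,\dots,J_m$, independently and uniformly. Let $N_=$ and $N_>$ be the numbers of vertices whose component in $\Gamma_I$ uses exactly $m$ directions and more than $m$ directions, respectively. Put $N_\ge:=N_=+N_>$.

We first show that
\begin{equation}\label{explore}
\E N_\ge\ge p^mN\qquad\text{and}\qquad\E N_>\le k2^mp\;\E N_\ge .
\end{equation}
Fix $x\in D$ and reveal $I$ gradually. At each stage, let $T$ be the set of directions found so far to lie in $I$. Examine the least unexamined direction of an edge of $\Gamma$ that meets the component of $x$ in $\Gamma_T$, and stop if there is none. At the end, $T$ is the set of directions used by the component of $x$ in $\Gamma_I$.

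If the component of $x$ in $\Gamma$ uses at least $m$ directions, then the process cannot stop while $|T|<m$ and all examined directions lie in $I$. So $|T|$ reaches $m$ with probability at least $p^m$. At the moment when $|T|$ reaches $m$, the current component has at most $2^m$ vertices and is met by at most $k2^m$ edges of $\Gamma$. The conditional probability that $T$ grows further is therefore at most $k2^mp$. This proves~\eqref{explore}.

Now fix $I$ and $J_1,\dots,J_m$. Call a component of $\Gamma_I$ \emph{framed} if the directions it uses form a frame, and let $N_{\rm fr}$ be the number of vertices in framed components. Take $Z$ from Lemma~\ref{translate}. Let $H_1$ be the union of $H$, of all components of $\Gamma_I$ that use more than $m$ directions, and of all components of $\Gamma_I$ that meet $Z$. Then
\[
|H_1|\le|H|+N_>+2^m|Z|\le100k^22^m\,(|H|+N_>).
\]
Let $R$ be the union of the framed components outside $H_1$. For $x\in R$, let $\tau(x)$ be the set of directions used by its component.

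We claim that $\tau$ is consistent with respect to $H_1$. Let $x\in R$ and $i\in I\setminus\tau(x)$, with $x+i\notin H_1$. Let $A$ and $A'$ be the components of $x$ and $x+i$ in $\Gamma_I$. Both avoid $Z$, and $i$ is not sensitive at any vertex of $A$. Suppose that $\{y,y+a\}$ is an edge of $A$ and that $y+i\in A'$. Then $\omega(y+i)=\omega(y)$, so Lemma~\ref{translate} gives $y+a+i\in D$. Moreover $\omega(y+a+i)=\omega(y+a)\neq\omega(y+i)$, so $\{y+i,y+a+i\}$ is an edge of $A'$. By induction along $A$, the component $A'$ contains the translate of every edge of $A$. Thus $A'$ uses all directions of $\tau(x)$. It uses no others, since it lies outside $H_1$. Hence $x+i\in R$ and $\tau(x+i)=\tau(x)$.

For $x\in R$, the cube $Q(x,\tau(x))$ contains a mixed edge in each of its $m>k4^{k-1}$ directions. By Lemma~\ref{simon} it contains a hole, and so it meets $H_1$. Lemma~\ref{span} now bounds all of $R$. Using $K\le2m^4$ and $400k^2\le2^m$, we obtain
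\[
N_{\rm fr}\le|H_1|+|R|\le2^{m+2}K^m|H_1|\le2^{4m}m^{4m}(|H|+N_>)\le m^{5m}(|H|+N_>).
\]

Given $I$, a component that uses exactly $m$ directions is framed with probability $m!/m^m\ge m^{-m}$. Therefore $\E N_=\le m^{6m}(|H|+\E N_>)$. By~\eqref{explore} and the choice of $p$,
\[
\E N_\ge\le m^{6m}|H|+(m^{6m}+1)k2^mp\;\E N_\ge\le m^{6m}|H|+\tfrac12\E N_\ge .
\]
Hence $p^mN\le2m^{6m}|H|$, and $N\le2m^{7m^2+6m}|H|\le C_k|H|$.
\end{proof}

\subsection{Upper bound for every $k$}\label{sec:upper}
We now return to induced subgraphs. The bound holds in a stronger form: whether or not the subgraph is connected, every vertex in a large component has a fixed cost.

\begin{theorem}\label{upper}
Let $k\ge2$ and $d\ge2$, and let $m$ and $C_k$ be as in Theorem~\ref{robust}. Suppose that $S\subseteq Q_d$ induces a subgraph of maximum degree at most $k$, and that $L$ of its vertices lie in components with more than $2^m$ vertices. Then
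\[
|S|+\frac{L}{C_k}\le2^{d-1}+\frac{2k|S|}{d}.
\]
In particular, $f(d,k)\le\big(\frac12-\frac1{8C_k}\big)2^d$ for all $d\ge4kC_k$.
\end{theorem}
\begin{proof}
Take $E$ and the partial configuration from Theorem~\ref{split}. By Theorem~\ref{robust}, at most $C_k(2^{d-1}-|S|+|E|)$ vertices lie in components of $S\setminus E$ with more than $2^m$ vertices. Every other vertex counted by $L$ is in $E$, or lies in a component of $S\setminus E$ that has at most $2^m$ vertices and is adjacent to $E$. There are at most $(1+k2^m)|E|\le C_k|E|$ such vertices. Thus $L\le C_k(2^{d-1}-|S|+2|E|)$, and the first assertion follows from $|E|\le k|S|/d$.

Let $S$ be connected and $d\ge4kC_k$. If $|S|\le2^m$, the second assertion is clear. Otherwise $L=|S|$, so $|S|\big(1+\frac1{2C_k}\big)\le2^{d-1}$. This gives $|S|\le\big(1-\frac1{4C_k}\big)2^{d-1}$.
\end{proof}

We have $\log_2\log_2(8C_k)=4k+O(\log k)$, and the parameter of Theorem~\ref{construction} satisfies $\log_2t=2k-O(\log k)$. Theorems~\ref{construction} and~\ref{upper} therefore give the bold entries of Table~\ref{tab}. Together they also show that any constant that can replace $C_k$ in Theorem~\ref{robust} is doubly exponential in $k$.

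\section{Appendix}

\subsection{Proof of Lemma~\ref{simon}}
This is Simon's argument~\cite{Simon}. A nonempty subgraph of a hypercube with minimum degree at least $\delta$ has at least $2^\delta$ vertices. This follows by induction, after splitting the subgraph along a direction that it uses.

Fix a direction $a$, and view the mixed edges of direction $a$ as vertices of $Q_{m-1}$. If $\{x,x+a\}$ is mixed and $i$ is sensitive at neither end, then $\{x+i,x+a+i\}$ is mixed. At most $2(k-1)$ directions $i\neq a$ are sensitive at one of the ends. So these edges induce minimum degree at least $m-2k+1$ in $Q_{m-1}$, and there are at least $2^{m-2k+1}$ of them. As $\Gamma$ has at most $k2^{m-1}$ edges, we get $m2^{m-2k+1}\le k2^{m-1}$, that is, $m\le k4^{k-1}$. \qed

\subsection{Proof of Lemma~\ref{gray}}
We cover the edges of the reflected Gray code. For $w\ne0$, let $j(w)$ be the position of the first one in $w$. Among the vertices $w\neq0$ with $j(w)<n$, let $A$ consist of those with $w_{j(w)+1}=0$, and $B$ of those with $w_{j(w)+1}=1$. Changing coordinate $j(w)+1$ matches $A$ with $B$.

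This matching and the edges of direction $1$ together form a connected spanning subgraph of $Q_n$. This is clear for $n=1$. For $n\geq2$, each half of the cube with $w_n$ fixed is connected by induction, and the matching edge at the unit vector with $j(w)=n-1$ joins the two halves.

For $c=1,2,3$ put
\[
W_c:=\{w\in A:|w|\equiv c \ (\mathrm{mod}\ 3)\}\cup\{w\in B:|w|\equiv c+1\ (\mathrm{mod}\ 3)\}.
\]
Every matching edge lies inside one of these sets. An edge inside $W_c$ joins a vertex $w\in A$ to a vertex $w'\in B$ with $|w'|=|w|+1$. Given $w$, the added one must be in position $j(w)-1$ or $j(w)+1$, since any other choice gives a vertex of $A$. Given $w'$, the removed one must be in position $j(w')$ or $j(w')+1$, since any other choice gives a vertex of $B$. So $W_c$ induces maximum degree at most $2$.

Finally, let $W_4$ and $W_5$ be the sets on which $w_2+\dots+w_n$ is even and odd, respectively. Each induces a matching, and together they contain all edges of direction $1$. \qed

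\end{document}
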